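# Passage through folds in fast-slow reaction-diffusion systems on large domains: the global singular limit and its sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fast-slow reaction-diffusion systems with an S-shaped critical manifold, such as the FitzHugh–Nagumo system, in any dimension and on the spatial scale where fronts move at speed of order one. For initial data of arbitrary size without phase singularities, we construct the singular limit for all times. It is a sequence of minimal time problems in which the fold acts as an obstacle. We prove that solutions converge to this limit on every bounded time interval, through any number of fold passages and front collisions. The error is of order $\varepsilon^{2/3}$, which is optimal, plus an explicit term from diffusion of the slow variable. This justifies the formal theory of phase waves and trigger waves. No Galerkin truncation and no closeness to a homogeneous state are needed.

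## 1. Introduction

Consider the fast-slow reaction-diffusion system

$$\partial_{t'}u=\Delta_{x'}u+f(u,v),\qquad \partial_{t'}v=\varepsilon\big(d_v\Delta_{x'}v+g(u,v)\big),\qquad 0<\varepsilon\ll1, \tag{1.1}$$

where the critical manifold $\{f=0\}$ is S-shaped. It has two attracting branches $u=h_\pm(v)$, which end in folds at $v=v_\pm$. Without diffusion, a solution follows one branch until it reaches the fold and then jumps to the other. This description is accurate up to $\mathcal O(\varepsilon^{2/3})$ [18, 19].

Diffusion adds a second mechanism. A region that has jumped sends out a front, which makes its neighbours jump before they reach the fold. The two mechanisms compete on domains of size $1/\varepsilon$. We therefore put $(x,t)=\varepsilon(x',t')$, allow a heterogeneous medium, and study

$$\varepsilon\partial_tu=\varepsilon^2\Delta u+f(u,v),\qquad \partial_tv=D\Delta v+g(x,u,v),\qquad x\in\mathbb R^d, \tag{1.2}$$

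with $D=\varepsilon^2d_v$. The classical FitzHugh–Nagumo system has $D=0$, the scaling of Engel and Kuehn [12] gives $D=\varepsilon^2$, and equal diffusivities give $D=\varepsilon$.

### Background

Engel and Kuehn [12] set out to carry the geometric theory of fast-slow ODEs past a loss of normal hyperbolicity in PDEs. They treated Galerkin truncations near a transcritical point, for nearly constant data on a fixed interval. The same was done for folds in [11], building on the slow manifolds of [15]. The outlook of [12] asks for other singularities, for very large domains, and for rigorous versions of results obtained by formal matching.

A central formal result of this kind is the theory of oscillatory and excitable media due to Fife, Tyson and Keener [13, 21, 22]. It predicts two types of jump in (1.2). A *trigger wave* is a bistable front with normal speed $c(v)$. A *phase wave* is the locus where $v$ reaches a fold, and it can be arbitrarily fast. A front may change from one type to the other.

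### Main result

**Theorem 1.1.** *Let the kinetics be oscillatory or excitable, and let the initial data be nondegenerate and free of phase singularities, in the sense of (A1)–(A3) below.*

- *(Singular limit) There is an explicit singular solution $\bar v$, defined for all $t\ge0$. Its successive jump times $T_n(x)$ are locally Lipschitz where finite. Almost everywhere on $\{0<T_n<\infty\}$ they satisfy*
$$\max\big\{c(\bar v)|\nabla T_n|-1,\ -|\bar v-v_{\rm fold}|\big\}=0, \tag{1.3}$$
*where $\bar v$ is evaluated at $(x,T_n(x))$ and $v_{\rm fold}$ is the fold value of the branch being left.*
- *(Convergence) On every bounded time interval, $v=\bar v+\mathcal O(\varepsilon^{2/3}+\sqrt D)$ uniformly in $x$. Outside layers of that width around $t=0$ and around the graphs of the $T_n$, the variable $u$ follows the predicted branch.*

The exponent $2/3$ cannot be improved, even for constant data. The detailed statement is Theorem 5.1.

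Two difficulties shape the proof. First, (1.2) has no comparison principle, and $c$ is only $\frac12$-Hölder at the fold. If $\lambda$ is the width of the zone in which the branch is not known, the usual estimate gives $\dot\lambda\lesssim\sqrt\lambda$, which does not keep $\lambda$ small. We show instead that an incomplete jump spreads strictly more slowly than a complete one. At the fold, a Riccati inequality for spatial averages forces a complete jump.

Second, the fronts develop corners and $\bar v$ is only Lipschitz, so the standard regularization loses $\varepsilon^{1/2}$. We recover $\varepsilon^{2/3}$ with barriers on moving balls whose radius is adapted to the distance from the fold.

### Related recent work

The closest result is due to Chen and Gao [9]. In one dimension they proved well-posedness of the limiting free boundary problem, including nucleation at the folds. They also showed that it can be ill-posed if an initial front has speed zero. Chen, Ninomiya and Wu [10] treat a related one-dimensional problem without folds. Our use of arrival times, and the observation that fronts do not stall, have antecedents there. These two works concern the limit problem only.

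Convergence to front motion in the bistable range of $v$ was proved by Chen [8] for smooth interfaces, and by Soravia and Souganidis [20] in a weak sense; see also [4]. Periodic phase waves were constructed in [7], and their spectral stability was proved in [2]. Exchange of stability for scalar equations with a spatially constant slow variable is studied in [16]. We know of no earlier convergence theorem for the initial value problem (1.2) through folds, for general inhomogeneous data, even for $d=1$.

Barriers built from travelling fronts on balls go back to [1, 3, 5, 14]. The averaging in Lemma 4.3 is a variant of Kaplan's method [17].

### Structure of the paper

Section 2 constructs the singular solution. Section 3 controls solutions along the attracting branches, up to the folds. Section 4 analyses the jump. Section 5 proves the main theorem, and Section 6 lists what remains open.

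## 2. The singular limit

### 2.1 Assumptions and solution theory

**(A1)** The function $f$ is smooth, $f_v<0$, and $\{f=0\}=\{v=\Phi(u)\}$. The map $\Phi:\mathbb R\to\mathbb R$ is onto and has exactly two critical points: a nondegenerate minimum at $u_-$ and a nondegenerate maximum at $u_+>u_-$.

Put $v_\pm=\Phi(u_\pm)$. The attracting branches are $h_-(v)\le u_-$ for $v\ge v_-$ and $h_+(v)\ge u_+$ for $v\le v_+$. Both are decreasing. We extend $h_\pm$ past its fold by the constant $u_\pm$. The *Maxwell value* $v_M\in(v_-,v_+)$ is the unique zero of $v\mapsto\int_{h_-(v)}^{h_+(v)}f(u,v)\,du$. The reduced vector fields are $G_\pm(x,v)=g(x,h_\pm(v),v)$.

**(A2)** The function $g$ is bounded and Lipschitz. For both signs, $\inf_x\big(\pm G_\pm(x,v_M)\big)>0$ and $\inf_x|G_\pm(x,v_\pm)|>0$.

The fold at $v_\pm$ is a *jump point* if $\pm G_\pm(\cdot,v_\pm)>0$. For oscillatory kinetics both folds are jump points, and for excitable kinetics one is.

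Let $\Psi(u)=\Phi(\min\{u_+,\max\{u_-,u\}\})$. The curve $v=\Psi(u)$ separates the basins of the two branches under $\dot u=f(u,v)$. For initial data $(u_0,v_0)$ put $\chi=\Psi(u_0)-v_0$.

**(A3)** The data are bounded in $C^2(\mathbb R^d)$, and
$$\inf(|\chi|+|\nabla\chi|)>0,\qquad \inf(|\chi|+|v_0-v_M|)>0 .$$
If the fold at $v_\pm$ is not a jump point, then $|v_0-v_\pm|$ is bounded away from zero on $\{\pm\chi\ge0\}$.

The first inequality is transversality. The second excludes phase singularities, that is, points where an initial front has speed zero.

Since $g$ is bounded, so is $v$ on bounded time intervals, and then so is $u$ by the maximum principle. Thus solutions are global, with bounds independent of $\varepsilon$ and $D$. Periodic problems are included, and so are Neumann problems on boxes, by reflection.

The FitzHugh–Nagumo kinetics $f=u-u^3/3-v$, $g=u+\alpha-\gamma v$ are covered if $|\alpha|<\sqrt3$, $\gamma\ge0$, and no equilibrium lies on a fold. The same a priori bounds allow one to cut off $g$.

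**Conventions.** We fix $\bar t>0$ and work on $0\le t\le\bar t+1$. The letters $L$ (large) and $a$ (small) denote positive constants that depend only on $f,g,u_0,v_0,d,\bar t$. They may change from line to line. We put
$$\delta=K_0\varepsilon^{2/3}+\sqrt D,$$
with $K_0\ge1$ fixed in Lemma 3.1, and assume that $\delta$ is small. Thus $\varepsilon\le\delta^{3/2}$ and $D\le\delta^2$. Balls are closed. The reflection $(u,v)\mapsto(-u,-v)$ preserves the assumptions and exchanges the branches, so we only discuss jumps from $h_-$ to $h_+$.

The reduced flow is Lipschitz in spite of the fold. Indeed,
$$|G_-(x,v)-G_-(x',v')|\le L|x-x'|+L|v-v_-|^{-1/2}|v-v'| .$$
By (A2), a solution of $\dot V=G_-(x,V)$ crosses $v_-$ at most once, and with speed at least $a$. Hence, on a time interval of length $\tau$,
$$\int|V-v_-|^{-1/2}dt\le L\sqrt\tau,\qquad\int(|V-v_-|+\delta)^{-3/2}dt\le L\delta^{-1/2}. \tag{2.1}$$
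By Gronwall's lemma, solutions are unique and Lipschitz in $x$ and in their initial values. The same is then true if one switches between $G_-$ and $G_+$ at Lipschitz times.

### 2.2 Fronts of the layer problem

**Lemma 2.1.** *For $v\in[v_-,v_M]$ there are a speed $c(v)\ge0$ and a decreasing profile $Q(z,v)$ with*
$$Q_{zz}+cQ_z+f(Q,v)=0,\qquad Q(\mp\infty,v)=h_\pm(v),$$
*and with the following properties.*

1. *Both $c$ and $Q$ are smooth functions of $\sqrt{v-v_-}$. As $z\to\mp\infty$, $Q-h_\pm$ and its derivatives in $z$ and $\sqrt{v-v_-}$ decay exponentially, uniformly in $v$.*
2. *We have $c(v_M)=0$ and $a(v-v_-)^{-1/2}\le-c'(v)\le L(v-v_-)^{-1/2}$.*
3. *Let $v_*\in[v_-,v_M)$ and $\beta\in(u_+,h_+(v_*))$. There is $\hat f$ satisfying (A1), with the same zero set as $f$ and equal to $f$ for $u\le\beta$, whose speed satisfies $0<\hat c(v_*)<c(v_*)$.*

*Proof.* For $v>v_-$ the nonlinearity is bistable. It therefore has a unique decreasing front up to translation, with a unique speed, whose sign is that of $\int_{h_-}^{h_+}f\,du$ [14]. In the phase plane, $(h_+,0)$ is a saddle. The point $(h_-,0)$ has eigenvalues $-\mu<0$ and $\mu-c\ge0$, where $\mu(\mu-c)=-f_u(h_-,v)$.

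At $v=v_-$ we have $f>0$ on $(u_-,h_+)$, and we shoot along the strong stable manifold of $(h_-,0)$. On it, $P=-Q_z$ solves $PP'=cP-f$ as a function of $Q$. For large $c$ we have $P\ge c(Q-u_-)/2$ up to $Q=h_+$. For small $c>0$, the bound $P\le c(Q-u_-)$ forces $P$ to vanish before $h_+$. Both alternatives are open, so some $c>0$ gives a connection.

Each front thus lies in the unstable manifold of $(h_+,0)$ and in the strong stable manifold of $(h_-,0)$. By the Morse lemma, $h_-$ is smooth in $\sqrt{v-v_-}$. Both manifolds therefore depend smoothly on this variable and on $c$, including at the fold. The $c$-derivative of their splitting is a nonzero multiple of the Melnikov integral $J=\int e^{cz}Q_z^2\,dz$. The implicit function theorem gives property 1, and also $|Q_z|\asymp e^{-\mu z}$ for $z\ge0$, uniformly in $v$.

For $v>v_-$, differentiate the equation in $v$ and test with $e^{cz}Q_z$. This gives
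$$Jc'=-\int e^{cz}f_vQ_z\,dz .$$
The right side is negative and of size $(\mu-c)^{-1}\asymp(v-v_-)^{-1/2}$, which proves property 2.

For property 3, let $\hat f=(1-sm(u))f$, where $m:\mathbb R\to[0,1]$ is smooth and vanishes exactly for $u\le\beta$. The same computation gives $J\,\partial_s\hat c=\int e^{cz}mfQ_z\,dz<0$ at $s=0$. Take $s>0$ small. ∎

On $[v_M,v_+]$ we define $c\ge0$ by reflection, as the speed at which $h_-$ invades $h_+$. We extend $c$ by constants outside $[v_-,v_+]$ and put $c^*=\max c$.

### 2.3 The singular solution

By (A3), we can write $(v_0-v_M,-\chi)$ in polar coordinates with a Lipschitz angle $\varphi:\mathbb R^d\to\mathbb R$. A point with $n\pi<\varphi<(n+1)\pi$ starts on *sheet* $n$. This is the branch $h_-$ if $n$ is even and $h_+$ if $n$ is odd. We write $G_n$ for the corresponding field $G_\mp$ and put $\mathcal A_n=\{\varphi\ge(n+1)\pi\}$.

We now define the time $T_n(x)$ at which $x$ leaves sheet $n$. Suppose first that $\varphi$ is bounded, and put $T_n\equiv0$ whenever $\mathcal A_n=\mathbb R^d$. Given $T_k$ for $k<n$, let $V_n(\cdot,0)=v_0$ and
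$$\partial_tV_n=\begin{cases}G_k(x,V_n),&T_{k-1}(x)<t<T_k(x),\ k<n,\\ G_n(x,V_n),&t>T_{n-1}(x).\end{cases}$$

Let $n$ be even; the odd case is the mirror image.

- A Lipschitz path $\xi(t)$ is *admissible* if along it $t\ge T_{n-1}$, $V_n<v_M$ and $|\dot\xi|\le c(V_n)$.
- A *source* is a point $(x,0)$ with $\varphi(x)=(n+1)\pi$, or a *fold point*, meaning a point with $t\ge T_{n-1}(x)$ and $V_n(x,t)\le v_-$.

We set $T_n=0$ on $\mathcal A_n$, and elsewhere
$$T_n(x)=\inf\{t:\text{ an admissible path leads from a source to }(x,t)\}. \tag{2.2}$$
Paths of zero duration are allowed, and $\inf\emptyset=\infty$.

The *singular solution* is $\bar v=V_n$ on $\{t\le T_n\}$. The *front* $\Gamma_n$ is the boundary of $\{t\ge T_n\}$ relative to $\{t\ge0\}$, and $\Gamma=\bigcup_n\Gamma_n$. Finally, $\Omega_-$ and $\Omega_+$ are the unions of the sets $\{T_{n-1}\le t<T_n\}\setminus\Gamma$ over even and odd $n$, respectively.

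**Proposition 2.2.** *The singular solution is defined for all $t\ge0$, also for unbounded $\varphi$. For $t\le\bar t+1$ the following statements hold, with constants independent of $n$. We state them for even $n$.*

- **(S1)** *The functions $V_n$, $\bar v$ and $\min\{T_n,\bar t+1\}$ are Lipschitz. The infimum in (2.2) is attained, and $T_n>0$ outside $\mathcal A_n$.*
- **(S2)** *There is $\sigma>0$ with $v_-\le\bar v\le v_M-\sigma$ on $\Gamma_n$. Distinct fronts are at distance at least $a$.*
- **(S3)** *The set $\{t\ge T_n\}$ is forward invariant along admissible paths.*
- **(S4)** *For $T_{n-1}\le t<T_n$ we have $\bar v-v_-\ge a\min\{1,T_n-t\}$. If the fold at $v_-$ is not a jump point, then $\bar v-v_-\ge a$ there.*

*Proof.* Let $\varphi$ be bounded and argue by induction on $n$. By Section 2.1, $V_n$ is Lipschitz, say with constant $L$. Choose $\sigma$ so small that all sources have $V_n\le v_M-\sigma$, that $G_-\le-a$ on $[v_M-2\sigma,v_M]$, and that $Lc(v_M-2\sigma)<a$.

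Consider a path in $\{t\ge T_{n-1}\}$ that is admissible or has speed at most $c(v_M-\sigma)$. Whenever $V_n\in[v_M-2\sigma,v_M]$ along it,
$$\tfrac{d}{dt}V_n(\xi(t),t)\le-a+Lc(v_M-2\sigma)<0 .$$
So such a path preserves the inequality $V_n\le v_M-\sigma$. With Arzelà–Ascoli, this shows that the infimum is attained.

By induction, $V_n>v_M$ on $\Gamma_{n-1}$. An admissible path from a source can therefore be continued in any way with speed at most $c(v_M-\sigma)$: the continuation never meets $\Gamma_{n-1}$ and is admissible. In particular one may wait at a point. Concatenation now gives (S3). Here a path that leaves $\mathcal A_n$ is joined to the source below its exit point. Straight continuations give the Lipschitz bound for $T_n$, and the upper bound in (S2) follows.

Suppose that $T_n(x)=0$ with $x\notin\mathcal A_n$. Then $(x,0)$ is a fold point, and $x\in\mathcal A_{n-1}$ by induction. So $\chi(x)\le0$ and $v_0(x)\le v_-\le\Psi(u_0(x))$. This forces $\chi(x)=0$, hence $\varphi(x)=n\pi$ and $v_0(x)>v_M$, a contradiction.

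If the fold is a jump point, then $V_n$ decreases at rate at least $a$ near $v_-$, and $x$ leaves sheet $n$ at the latest when $V_n=v_-$. Otherwise $\bar v$ enters the sheet at distance at least $a$ from $v_-$, by (A3) and (S2) for $n-1$, and cannot approach $v_-$. This proves (S4) and the lower bound in (S2). Consecutive fronts are separated because $\bar v$ is Lipschitz and differs between them by a fixed amount. The other fronts are then separated because the sets $\{t\ge T_n\}$ are nested.

Once $\mathcal A_{n-1}=\emptyset$, every source is a fold point, and $V_n$ must travel from beyond $v_M$ to the fold to reach it. Hence $\inf T_n\ge\inf T_{n-1}+s_0$, where $s_0=\min_\pm|v_\pm-v_M|/\sup|g|$. So the number of relevant sheets is bounded in terms of $\bar t$ and the oscillation of $\varphi$.

Finally, admissible paths have speed at most $c^*$. The construction in a backward cone of that speed therefore depends only on the data on its base. For unbounded $\varphi$, compose the data with the projection onto this base. The argument above used only Lipschitz continuity of the data and not transversality, so it applies. The oscillation of $\varphi$ on the base is at most $L$, so the constants are uniform. ∎

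Equation (1.3) follows at every point where $T_n$ is positive and differentiable. Indeed, (S3) gives $c(\bar v)|\nabla T_n|\le1$. If $\bar v\ne v_{\rm fold}$, following an optimal path backwards gives the reverse inequality. By (S2), fronts never stall, so the limit dynamics creates no phase singularities.

## 3. Analysis along the attracting branches

Write $\mathcal C_s(x,t)=B(x,A\delta)\times[t-s,t]$, with $A$ fixed in the next lemma.

**Lemma 3.1 (Relaxation).** *There are $K_0$ and $A$ with the following property. Let $p\le q$ and $b$ lie in a fixed bounded set, let $f(\cdot,b)\le0$ on $[p,q]$, and let $s\in[\delta,2\delta]$. If $u\le q$ on the base of $\mathcal C_s(x,t)$ and $v\ge b+\delta$ on $\mathcal C_s(x,t)$, then $u(x,t)<p$. The mirror statement also holds.*

*Proof.* The critical points of $\Phi$ are nondegenerate, so on bounded intervals
$$\int(\delta+|f(\phi,b)|)^{-1}d\phi\le L\delta^{-1/2}.$$
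On $[p-a\delta,q]$ we have $f(\cdot,b+\delta)\le-a(\delta+|f(\cdot,b)|)$. Hence the solution of $\varepsilon\dot\phi=f(\phi,b+\delta)$ starting at $q$ falls below $p-a\delta$ within time $L\varepsilon\delta^{-1/2}\le LK_0^{-3/2}\delta$, and stays there. Fix $K_0$ so that this time is at most $\delta$.

Start $\phi$ at time $t-s$. On the cylinder, $(\varepsilon\partial_t-\varepsilon^2\Delta)(u-\phi)\le L|u-\phi|$. For $\Lambda=L+d+1$, the maximum principle gives
$$(u-\phi)(x',t')\le L\exp\Big(\varepsilon^{-1}\big[\Lambda(t'-t+s)+\sqrt{\varepsilon^2+|x'-x|^2}-A\delta\big]\Big).$$
With $A=2\Lambda+1$, the right side at $(x,t)$ is at most $Le^{-\delta/\varepsilon}=o(\delta)$. ∎

In particular, if $|v-\alpha|\le E-\delta$ on $\mathcal C_\delta(x,t)$ for some number $\alpha$, then
$$h_-(\alpha+E)\le u(x,t)\le h_+(\alpha-E). \tag{3.1}$$
If in addition $u\le u_-$ on that cylinder, or $u\ge u_+$ on it, then respectively
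$$u(x,t)\le h_-(\alpha-E),\qquad\text{or}\qquad u(x,t)\ge h_+(\alpha+E). \tag{3.2}$$

**Lemma 3.2.** *Let $\tilde v$ and $W$ be bounded and Lipschitz for $t\ge t_0$, with $W(\cdot,t_0)=0$ and $|g(x,u,v)-\partial_t\tilde v|\le\partial_tW$ almost everywhere. Then*
$$|v-\tilde v|\le\|(v-\tilde v)(\cdot,t_0)\|_\infty+W+L\delta\,(\operatorname{Lip}_x\tilde v+\operatorname{Lip}_xW).$$

*Proof.* Let $P_s=e^{sD\Delta}$. For $Y=\tilde v\pm W$ we have
$$Y(t)=P_{t-t_0}Y(t_0)+\int_{t_0}^tP_{t-s}\partial_sY\,ds-\int_{t_0}^tD\Delta P_{t-s}Y(s)\,ds .$$
Compare this with Duhamel's formula for $v$, and use $\|D\Delta P_sY\|_\infty\le L\sqrt{D/s}\,\operatorname{Lip}_xY$. ∎

The next lemma turns the knowledge of which branch $u$ is near into estimates of order $\delta$.

**Lemma 3.3 (Tracking).** *Let $t_0\ge2\delta$, and let $|v-\bar v|\le K\delta$ for $t\le t_0$. Let $S,\kappa:\mathbb R^d\to[t_0,t_0+8\tau]$ be $L$-Lipschitz. Define $\tilde v$ by $\tilde v(\cdot,t_0)=\bar v(\cdot,t_0)$ and*
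$$\partial_t\tilde v=G_-(x,\tilde v)\ \text{ for }t<S,\qquad\partial_t\tilde v=G_+(x,\tilde v)\ \text{ for }t>S. \tag{3.3}$$
*Suppose that $\tilde v\le v_M$ for $S<t\le\kappa$. Suppose also that, in $\{t_0+\delta\le t\le\kappa\}$, we have $u\le u_-$ for $t\le S-K'\delta$ and $u\ge u_+$ for $t\ge S+K'\delta$.*

*If $\tau$ is small, independently of $K$ and $K'$, then there is $C=C(K,K')$ such that:*

- *(a) $|v-\tilde v|\le C\delta+L(t-\kappa)_+$ for $t_0\le t\le t_0+8\tau$;*
- *(b) $h_-(\tilde v+C\delta)\le u\le h_+(\tilde v-C\delta)$ for $t_0\le t\le\kappa-C\delta$;*
- *(c) for $t_0+C\delta\le t\le\kappa-C\delta$, we have $u\le h_-(\tilde v-C\delta)$ if $t\le S-C\delta$, and $u\ge h_+(\tilde v+C\delta)$ if $t\ge S+C\delta$.*

*Proof.* Let $E=(K+L)\delta+\sup_{t_0\le t\le\kappa}|v-\tilde v|$. By (3.1) and (3.2), statements (b) and (c) hold with $E$ in place of $C\delta$ inside $h_\pm$.

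Let $V^-$ be the solution of (3.3) without switching, and put $j=(|V^--v_-|+\delta)^{-1/2}$. Outside the three sets
$$\{t\le t_0+C\delta\},\qquad\{|t-S|\le C\delta\},\qquad\{t\ge\kappa-C\delta\},$$
we obtain $|g(x,u,v)-\partial_t\tilde v|\le LEj$. On these sets the left side is at most $2\sup|g|$.

Let $W$ be the time integral of $LEj$ plus $2\sup|g|$ times the sum of the three indicator functions. By (2.1),
$$W\le C\delta+LE\sqrt\tau+L(t-\kappa)_+,\qquad\operatorname{Lip}_xW\le L+LE\delta^{-1/2}.$$
Lemma 3.2 gives
$$|v-\tilde v|\le C\delta+L(\sqrt\tau+\sqrt\delta)E+L(t-\kappa)_+ .$$
For small $\tau$ and $\delta$ this yields $E\le C\delta$, and all claims follow. ∎

## 4. Analysis through the singularity

### 4.1 Barriers on moving balls

Use a smooth cut-off on $\ell-1\le|z|\le\ell$ to modify $Q$ into a nonincreasing profile $Q_\ell$ that equals $h_\pm$ for $\mp z\ge\ell$. By Lemma 2.1 it solves the front equation up to $\mathcal O(e^{-a\ell})$. For a ball with centre $y(t)$ and radius $R(t)\ge2\ell\varepsilon$, put
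$$\zeta=|x-y(t)|-R(t),\qquad U=Q_\ell(\pm\zeta/\varepsilon,w). \tag{4.1}$$
With the upper sign, $U=h_+(w)$ for $\zeta\le-\ell\varepsilon$ and $U=h_-(w)$ for $\zeta\ge\ell\varepsilon$. With the lower sign these values are exchanged.

We allow two kinds of $w$. Either $w$ is a constant in $[v_-,v_M]$, or it is a smooth function with values in $[v_-+\delta,v_M]$ such that $|\nabla_{x,t}w|\le L$ and $|\Delta w|\le L/\delta$.

**Lemma 4.1 (Touching).** *There is $L_0$ with the following property. Suppose that $\pm(u-U)$ vanishes at $(x,t)$. Suppose that it is nonnegative at nearby points at time $t$, and at $x$ for slightly earlier times, and that $\zeta(x,t-h)-\zeta(x,t)=\mathcal O(h)$. Assume that at $(x,t)$*
$$\pm(w-v)\ge L_0e^{-a\ell}\ \text{ for constant }w,\qquad\pm(w-v)\ge L_0(e^{-a\ell}+\delta)\ \text{ otherwise}.$$
*Then $|\zeta(x,t)|<\ell\varepsilon$, and*
$$\mathcal V+\frac{(d-1)\varepsilon}{|x-y(t)|}>\pm c(w),\qquad\text{where }\ \mathcal V=\liminf_{h\downarrow0}\frac{\zeta(x,t-h)-\zeta(x,t)}h . \tag{4.2}$$

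*Proof.* By Lemma 2.1, for nonconstant $w$ we have $|\partial_wQ_\ell|+|\partial_w\partial_zQ_\ell|\le L\delta^{-1/2}$ and $|\partial_w^2Q_\ell|\le L\delta^{-3/2}$. So the terms of $\varepsilon\partial_tU-\varepsilon^2\Delta U$ that contain derivatives of $w$ are $\mathcal O(\varepsilon\delta^{-1/2})=\mathcal O(\delta)$. If $\zeta$ is differentiable in $t$, it follows that
$$\pm\big(\varepsilon\partial_tU-\varepsilon^2\Delta U-f(U,v)\big)=|\partial_zQ_\ell|\Big(\mathcal V+\frac{(d-1)\varepsilon}{|x-y|}\mp c(w)\Big)\pm\big(f(U,w)-f(U,v)\big)+\text{error}.$$
The error is $\mathcal O(e^{-a\ell})$, plus $\mathcal O(\delta)$ for nonconstant $w$. At the touching point the left side is nonnegative. Since $f_v<0$, the last two terms have a negative sum if $L_0$ is large. So the first term on the right is positive, which gives both claims. In general, use backward difference quotients in place of $\partial_t$. ∎

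### 4.2 Complete and incomplete jumps

The next lemma provides a level $\beta$ and a speed $c_1$ that separate two behaviours. Once $u$ reaches $\beta$, the jump spreads faster than $c_1$. As long as $u$ stays below $\beta$, disturbances spread more slowly than $c_1$.

**Lemma 4.2.** *For each $v_*\in[v_-,v_M)$ there are $\omega,\Lambda>0$, $c_1\in(0,c^*)$ and $\beta\in(u_+,h_+(v_*+2\omega))$ with the following property for small $\delta$. Let $t'\in[t_0,t_1]$, and let $|v-v_*|\le\omega$ on $B\big(x',c^*(t_1-t_0)+\Lambda\delta\big)\times[t_0-\delta,t_1]$.*

1. *If $u(x',t')\ge\beta$, then $u\ge u_+$ for $t'+\Lambda\delta+|x-x'|/c_1\le t\le t_1$.*
2. *Let $b=\max\{v_-,v_*-2\omega\}$. Suppose that $u<\beta$ and $v\ge v_-+\delta$ on the cone $\{t_0\le t\le t'-|x-x'|/c_1\}$, and that $u<h_-(b)$ on its base. Then $u(x',t)\le u_-$ for $t_0\le t\le t'-\Lambda\delta$.*

*Proof.* Fix $\alpha\in(v_*,v_M)$. Choose $\ell_0$ with $L_0e^{-a\ell_0}\le(\alpha-v_*)/2$, and put $R_0=2\ell_0+2d/c(\alpha)$.

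We claim that there are $\beta\in(u_+,h_+(v_*))$ and $\omega>0$ such that, for small $\delta$,
$$u(x',t')\ge\beta\quad\Longrightarrow\quad u(\cdot,t')>h_+(\alpha)\ \text{ on }B(x',2R_0\varepsilon). \tag{4.3}$$
Otherwise there are counterexamples with $\beta\to h_+(v_*)$ and $\omega,\delta\to0$. Rescale space and time by $\varepsilon$ around $(x',t')$. Since $\delta/\varepsilon\to\infty$, parabolic estimates give a bounded ancient limit solving $\partial_tU=\Delta U+f(U,v_*)$, with $U(0,0)\ge h_+(v_*)$. Comparison with the ODE shows that $U\le h_+(v_*)$. The strong maximum principle then gives $U\equiv h_+(v_*)>h_+(\alpha)$, a contradiction.

Take $\hat f$ from Lemma 2.1(3), and choose $c_1\in(\hat c(v_*),c(v_*))$. Decrease $\omega$ so that
$$v_*+2\omega\le\tfrac12(\alpha+v_*),\qquad h_+(v_*+2\omega)>\beta,\qquad\hat c(b)<c_1<c(v_*+2\omega).$$
Each barrier below has centre $x'$ and is compared with $u$ on $\{\zeta\le\ell\varepsilon\}$.

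*Part 1.* Use (4.1) with the upper sign, $w=\alpha$, $\ell=\ell_0$ and $R=R_0\varepsilon+c(\alpha)(t-t')/2$. We have $u>U$ initially by (4.3), and on the lateral boundary by (3.1). A first touching point would violate (4.2). Hence $u\ge h_+(\alpha)$ on $B(x',(A+3)\delta)$ at a time $t'+\mathcal O(\delta)$.

By Lemma 3.1, $u>h_+(v_*+2\omega)$ on $B(x',3\delta)$ at a time $t''=t'+\mathcal O(\delta)$. Now repeat the comparison with $w=v_*+2\omega$, $\ell=\delta/\varepsilon$ and $R=2\delta+c_1(t-t'')$. The curvature term in (4.2) is at most $d\varepsilon/\delta=o(1)$, and $c_1<c(w)$. So again there is no touching point, and part 1 follows.

*Part 2.* On the cone, $u$ also solves the equation with $\hat f$. Use the barrier for $\hat f$ with the lower sign, $w=b$, $\ell=\delta/\varepsilon$ and $R=c_1(t'-t)-\delta$, for as long as $R\ge2\delta$. We have $u<U$ on the base, and $u<\beta<h_+(b)=U$ on the lateral boundary. Moreover $v-b\ge\delta\gg e^{-a\ell}$. A first touching point would give $-c_1+o(1)>-\hat c(b)$, which is false. Thus $u(x',t)<h_-(b)\le u_-$. ∎

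### 4.3 Nucleation at the fold

**Lemma 4.3.** *Suppose that the fold at $v_-$ is a jump point, and let $\beta<h_+(v_-)$. For every $C_0$ there is $N$ such that the following holds for small $\delta$. If*
$$|v-v_-|\le C_0(\delta+t-t')\quad\text{on }B(x',\delta)\times[t',t'+N\delta],$$
*then $u>\beta$ somewhere in this cylinder.*

*Proof.* Suppose that $u\le\beta$ in the cylinder. Then $f(u,v_-)\ge a(u-u_-)^2$. Let $b_1=-f_v(u_-,v_-)>0$. Taylor's formula and Young's inequality give
$$f\ge a(u-u_-)^2-b_1(v-v_-)-L(v-v_-)^2,\qquad g\le-a+L(u-u_-)^2+L|v-v_-| .$$

Let $X$, $Y$ and $Z$ be the averages of $u-u_-$, $v-v_-$ and $(u-u_-)^2$ against a smooth probability density on $B(x',\delta)$, obtained by scaling a fixed one. Then $Z\ge X^2$. Integrate the Laplacians by parts, and use $\varepsilon^2/\delta^2\le\delta$ and $D/\delta^2\le1$. For fixed $N$ and small $\delta$ we get
$$\varepsilon\dot X\ge aZ-b_1Y-L\delta,\qquad\dot Y\le-a+LZ,$$
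with $a$ and $L$ independent of $N$.

Since $X$ is bounded and $Y=\mathcal O(\delta)$, the first inequality gives $\int Z\,dt=\mathcal O(\varepsilon+\delta^2)=o(\delta)$. The second then gives
$$Y\le C_0\delta-a(t-t')+o(\delta).$$
If $N$ is large, it follows that
$$\varepsilon\dot X\ge aX^2+\delta\qquad\text{on }[t'+N\delta/2,\ t'+N\delta].$$
A solution of this Riccati inequality exists for a time at most $\pi\varepsilon/\sqrt{a\delta}\le\pi\delta/\sqrt a$. For large $N$ this is a contradiction. ∎

### 4.4 The speed inequality

The next lemma is the source of the exponent $2/3$. Let $\eta$ measure the distance from the fold. A delay $\rho$ raises the front speed by about $\rho/\sqrt\eta$. This pays for the curvature term $\varepsilon/R$ of a ball with radius $R\sim\sqrt{\rho\eta}$, provided that $\rho\gtrsim\varepsilon^{2/3}$. The variation of $c$ over such a ball is paid for by the fact that the normal velocity of a translating ball drops quadratically in the angle $q$ from its direction of motion.

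**Lemma 4.4.** *Fix $c_0>0$. Let $V$ be bounded and $L$-Lipschitz on a cylinder, with either $\partial_tV\le-a$ throughout or $V\ge v_-+a$ throughout. There are $k,L_1>0$ such that the following holds for all small $\theta$ and $\rho$. Let $\eta=(V(y,t)-v_-)_++\rho$ and $q\in[0,2]$, and let*
$$|x-y|\le\theta\eta,\qquad|x'-x|\le\theta\sqrt{\rho\eta}\,q+\theta\rho .$$
*If $\alpha,\alpha'\in[v_-,v_M]$ satisfy $|\alpha-V(x,t)|\le\theta\rho$ and $\alpha'\le V(x',t+\rho)+\theta\rho$, then*
$$c(\alpha')\ge c(\alpha)+\frac{k\rho}{\sqrt\eta}-L_1\rho-\frac{c_0}8q^2 .$$

*Proof.* Put $Y=\theta\eta q^2$. Since $2\sqrt{\rho\eta}\,q\le\rho+\eta q^2$,
$$\alpha'-\alpha\le V(x,t+\rho)-V(x,t)+L\theta\rho+LY .$$
Also $|\alpha-V(y,t)|\le L\theta\eta$. So $\alpha-v_-\le2\eta$ always, and $\alpha-v_-\ge\eta/4$ if $\eta\ge2\rho$. We use Lemma 2.1(2) throughout.

If $V\ge v_-+a$, then $\eta\ge a$ and $c(\alpha')-c(\alpha)\ge-L\rho-LY$. This suffices for small $\theta$.

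If $\partial_tV\le-a$, then $\alpha'-\alpha\le-a\rho+LY$ with a smaller $a$. When $LY\le a\rho/2$, this gives $c(\alpha')-c(\alpha)\ge k\rho/\sqrt\eta$. When $LY>a\rho/2$, we have $\eta\ge2\rho$ because $\theta$ is small. Then both $c(\alpha)-c(\alpha')$ and $k\rho/\sqrt\eta$ are at most $LY/\sqrt\eta\le L\theta q^2$. ∎

## 5. Main result with proof

**Theorem 5.1 (Detailed version of Theorem 1.1).** *Assume (A1)–(A3), and let $\bar v$, $\Gamma$, $\Omega_\pm$ be as in Section 2.3. For every $\bar t>0$ there are $C,\delta_0>0$ such that the following holds for all $\varepsilon>0$ and $D\ge0$ with $\delta=K_0\varepsilon^{2/3}+\sqrt D\le\delta_0$.*

- **(T1)** *$|v-\bar v|\le C\delta$ on $\mathbb R^d\times[0,\bar t]$.*
- **(T2)** *At every point of $\Omega_\pm$ with $C\delta\le t\le\bar t$ and at distance at least $C\delta$ from $\Gamma$,*
$$h_\pm(\bar v+C\delta)\le u\le h_\pm(\bar v-C\delta).$$

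For constant data and smooth $g$ independent of $x$, system (1.2) is a planar ODE. Its solutions leave a jump point with a delay asymptotic to a positive multiple of $\varepsilon^{2/3}$ [18, 19]. So the exponent is optimal.

*Proof.* Say that $H(t_0,K)$ holds if $|v-\bar v|\le K\delta$ for $t\le t_0$, and the bounds in (T2) hold with constant $K$ at time $t_0$, at distance at least $K\delta$ from $\Gamma$.

We first prove $H(2\delta,K)$ for some $K$. We then find $\tau>0$, independent of $K$, such that $H(t_0,K)$ with $2\delta\le t_0\le\bar t$ implies (T1) up to time $t_0+\tau$ and (T2) on $[t_0+C\delta,t_0+\tau]$. Advancing in steps of $\tau/2$ proves the theorem. From now on $C$ may depend on $K$, while $L$, $a$ and $\tau$ do not.

**Step 1: the initial layer.** Lemma 3.2 gives $|v-\bar v|\le L\delta$ for $t\le2\delta$. Let $(x,2\delta)$ be at distance at least $K\delta$ from $\Gamma$, with $K$ large. Since $\Gamma$ contains $\{\chi=0\}\times\{0\}$, (A3) gives $|\chi(x)|\ge aK\delta$. By (S1), the sign of $\chi(x)$ is the index of the set $\Omega_\pm$ containing $(x,2\delta)$.

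Suppose that $\chi(x)<0$. Then $b=v_0(x)-L\delta$ and $q=u_0(x)+L\delta$ satisfy $b>\Psi(q)$. So $f(\cdot,b)\le0$ on $[h_-(b),\max\{q,h_-(b)\}]$, and Lemma 3.1 gives $u(x,2\delta)<h_-(b)$. The lower bound is (3.1). This proves $H(2\delta,K)$.

**Step 2: localization.** Assume $H(t_0,K)$. By Lemma 3.2,
$$|v-\bar v|\le C\delta+L(t-t_0)_+ . \tag{5.1}$$
Fix $x_0$. It suffices to prove the estimates at $x=x_0$, with uniform constants. We choose a small $r$ below, and then $\tau\ll r$.

Suppose first that $(x_0,t_0)$ is at distance at least $r$ from $\Gamma$, say in $\Omega_-$. By (S4) and (5.1), $v\ge v_-+\delta$ on $B(x_0,r/2)\times[t_0,t_0+2\tau]$. Iterating Lemma 3.1 with $p=q=u_-$ and $b=v_-$ gives $u\le u_-$ on $B(x_0,r/4)\times[t_0+\delta,t_0+2\tau]$. Lemma 3.3, with $S\equiv t_0+8\tau$ and $\kappa=t_0+\min\{2\tau,(r/4-|x-x_0|)_+\}$, gives the claim.

Otherwise $(x_0,t_0)$ is within distance $r$ of a front $\Gamma_n$, and we may take $n$ even. Write $T=T_n$ and $V=V_n$, and put
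$$Z_j=B(x_0,jr)\times[t_0,t_0+j\tau],\qquad\kappa_j=t_0+\min\{j\tau,(jr-|x-x_0|)_+\}.$$
All cones, paths and balls below move with speed at most $L$. Since $\tau\ll r$, those attached to a point of $Z_j$ stay in $Z_{j+1}$.

Cover $[v_-,v_M-\sigma]$ by finitely many intervals $(v_*-\omega,v_*+\omega)$ from Lemma 4.2. By (S1), (S2), (S4) and (5.1), we can choose $r$ so small that the following holds within distance $r$ of $Z_8$.

- The only front is $\Gamma_n$, and $\partial_tV=G_-(x,V)$.
- For one of the finitely many $v_*$, both $v$ and $\bar v$ are within $\omega$ of $v_*$. We fix the corresponding $\beta$, $c_1$, $\Lambda$ and $b$.
- The functions $v,\bar v,V$ are below $v_M-2\sigma/3$. We fix $c_0\in(0,c(v_M-\sigma/2)]$ such that $T$ is $c_0^{-1}$-Lipschitz.
- Either the fold is a jump point and $\partial_tV\le-a$, or $v$, $\bar v$ and $V$ are all at least $v_-+a$.

**Step 3: the jump time of the PDE.** Choose $K_1=K_1(K)$ so large that $|T(x)-t_0|\ge K_1\delta$ places $(x,t_0)$ at distance at least $K\delta$ from $\Gamma$. By (S4) and $H(t_0,K)$, we can also arrange that
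$$T(x)\ge t_0+K_1\delta\ \Longrightarrow\ u(x,t_0)<h_-(b)\ \text{ and }\ v(x,t_0)>v_-+\delta. \tag{5.2}$$
Call $(x',t')\in Z_7$ an *event* if at least one of the following holds:

- (E1) $u(x',t')\ge\beta$;
- (E2) $v(x',t')\le v_-+\delta$;
- (E3) $t'=t_0$ and $T(x')\le t_0+K_1\delta$.

Define the $c_1^{-1}$-Lipschitz function
$$S(x)=\min\Big\{t_0+8\tau,\ \min_{\text{events}}\big(t'+|x-x'|/c_1\big)\Big\},$$
and let $\tilde v$ solve (3.3). If $t<S(x)$, then the backward cone of speed $c_1$ from $(x,t)$ contains no event. Lemma 4.2(2) and (5.2) give
$$u\le u_-\qquad\text{for }t\le S-C\delta\text{ in }Z_6. \tag{5.3}$$
Lemma 3.3 with $\kappa=\min\{S,\kappa_6\}$ then gives
$$|v-\tilde v|\le C\delta+L(t-S)_+\qquad\text{in }Z_5. \tag{5.4}$$

If $T(x)\ge t_0$, then $\tilde v=V$ for $t\le S(x)$. This applies in particular if $S(x)>t_0$. In that case there is no event (E2) at $x$ before $S(x)$, so
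$$\tilde v=V\ge v_--C\delta\qquad\text{for }t\le S(x)\text{ in }Z_5. \tag{5.5}$$
Recall that $\partial_tV\le-a$ if $V$ reaches $v_-$. It follows that, for $(x,t)\in Z_4$,
$$V(x,t)\le v_-\ \text{ or }\ T(x)\le t=t_0\quad\Longrightarrow\quad S(x)\le t+C\delta. \tag{5.6}$$

**Step 4: the jump is complete.** We claim that
$$u\ge u_+\qquad\text{for }t\ge S+C\delta\text{ in }Z_4. \tag{5.7}$$
Let the event $(x',t')$ realize $S(x)$. Then $S(x')=t'$. By Lemma 4.2(1), it suffices to find a point with $u\ge\beta$ within distance $C\delta$ of $(x',t')$, at a time at least $t_0$. For (E1) there is nothing to prove.

For (E2) with $t'>t_0$, continuity gives $v(x',t')=v_-+\delta$. By (5.4), Lemma 4.3 applies and gives the required point. An event (E2) with $t'=t_0$ is also of type (E3), by (5.2).

For (E3) there are three cases.

- Suppose that $x'$ is within $2c^*K_1\delta$ of $\mathcal A_n$. By (A3), there is $x''$ within $C\delta$ of $x'$ with $B(x'',K\delta)\subset\mathcal A_n$.
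- Otherwise, take an optimal path to $(x',T(x'))$. If it starts no later than $t_0-K_1\delta$, then it contains a point $x''$ within $C\delta$ of $x'$ with $T(x'')\le t_0-K_1\delta$.
- If it starts later, then it lasts at most $2K_1\delta$, so its source is a fold point. With (S2) this gives $|\bar v(x',t_0)-v_-|\le C\delta$.

In the first two cases, $H(t_0,K)$ gives $u(x'',t_0)\ge h_+(\bar v+K\delta)>\beta$. In the third case, Lemma 4.3 applies by (5.1). This proves (5.7).

By (5.3) and (5.7), Lemma 3.3 applies with $\kappa=\kappa_4$. Hence its conclusions (a)–(c) hold in $Z_3$, where $t\le\kappa-C\delta$. It remains to compare $S(x_0)$ with $T(x_0)$.

We choose the remaining constants in the following order:

1. $\theta$ small, as in Lemma 4.4 and also compared with $c_0$ and $c_1$;
2. $\tau\le\theta/(8L_1)$;
3. $C_1$ large compared with $L_0$ and with the constants $C$ obtained so far;
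4. $\rho=C_2\delta$, with $C_2$ large compared with $C_1/\theta$.

In particular, since $\varepsilon\le\delta^{3/2}$,
$$\frac{2d\varepsilon}{\theta\sqrt{\rho\eta}}\le\frac{k\rho}{2\sqrt\eta},\qquad2\delta+\int_0^{2\tau}\Big(L_1\rho+\frac{2d\varepsilon}{\theta(\rho+s)}\Big)ds\le\frac{\theta\rho}2 . \tag{5.8}$$
From now on $\ell=\delta/\varepsilon$, and mollification is in $(x,t)$ at scale $\delta$.

**Step 5: the jump is not late.** Let $t_0<t_2:=T(x_0)\le t_0+2\tau$. We show that $S(x_0)\le t_2+C\rho$.

Take an optimal path $\xi$ ending at $(x_0,t_2)$. Let $t'$ be the last time in $[t_0,t_2]$ at which $V\le v_-$ on the path, or $t'=t_0$ if there is none. By (5.6), $S(\xi(t'))\le t'+C\delta$. We may assume that $t'<t_2$, so that $V\ge v_-$ along the path on $[t',t_2]$. On this interval put
$$\gamma=c(V(\xi,t)),\qquad\eta=V(\xi,t)-v_-+\rho,\qquad R=\theta\min\{\sqrt{\rho\eta},\ \rho+t-t'\},$$
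$$\lambda(t)=\int_{t'}^t\Big(L_1\rho+\frac{2d\varepsilon}{\theta(\rho+s-t')}\Big)ds .$$
Then $R\ge\theta\rho$, $|\dot R|\le L\theta\le c_0/2$, and $\lambda+\delta\le\theta\rho/2$.

We let the path drag a ball of radius $R$. Solve $R\dot p=\dot\xi-\gamma p$ with $p(t')=0$, and put $y=\xi-Rp$. Since $|\dot\xi|\le\gamma$, we have $|p|\le1$. Moreover $\dot y=(\gamma-\dot R)p$. For every unit vector $\nu$ we have $1-p\cdot\nu\ge|\nu-p|^2/2$, and therefore
$$\dot y\cdot\nu+\dot R=\gamma-(\gamma-\dot R)(1-p\cdot\nu)\le\gamma-\frac{c_0}4|\nu-p|^2 . \tag{5.9}$$

Let $w$ be the mollification of $\max\{\tilde v,v_-\}+C_1\delta$. By (a), $w-v\ge2L_0\delta$. On $\{\zeta\le\delta\}$ we compare $u$ with the delayed barrier
$$U(x,t+\rho)=Q_\ell\big(\zeta/\varepsilon,\ w(x,t+\rho)\big),\qquad\zeta=|x-y(t)|-R(t)+\lambda(t).$$
At $t=t'$ this set lies within $2\theta\rho$ of $\xi(t')$. There $S\le t'+\rho/2+C\delta$, so (c) gives $u>h_+(w)\ge U$. On the lateral boundary, (b) gives $u>h_-(w)=U$.

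Suppose that there is a first touching point $(x,t+\rho)$. There $u\le h_+(w)$, so (c) forces $t+\rho\le S(x)+C\delta$. In particular $S(x)>t_0$. By (5.5), we then have
$$w(x,t+\rho)\le V(x,t+\rho)+\theta\rho .$$
Lemma 4.1 gives $|\zeta|<\delta$. Put $\nu=(x-y)/|x-y|$ and $q=|\nu-p|$. Then $|x-y|\ge R/2$ and $|x-\xi(t)|\le Rq+\theta\rho$.

Apply Lemma 4.4 with its points $y$ and $x$ both equal to $\xi(t)$, with its point $x'$ equal to the touching point, and with $\alpha=V(\xi(t),t)$ and $\alpha'=w(x,t+\rho)$. This gives
$$c(w)\ge\gamma+\frac{k\rho}{\sqrt\eta}-L_1\rho-\frac{c_0}8q^2 .$$
On the other hand, the right side of (5.9) is continuous, so it bounds the difference quotients in (4.2). With (5.8) we get
$$\mathcal V+\frac{(d-1)\varepsilon}{|x-y|}\le\gamma-\frac{c_0}4q^2-\dot\lambda+\frac{2d\varepsilon}R\le\gamma-\frac{c_0}4q^2-L_1\rho+\frac{k\rho}{2\sqrt\eta}<c(w).$$
This contradicts (4.2), so $u>U$ throughout.

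Since $|x_0-y(t_2)|\le R(t_2)$, some point within $\theta\rho$ of $x_0$ has $u>h_+(w)>u_-$ at time $t_2+\rho$. By (5.3) and the Lipschitz bound on $S$, we conclude that $S(x_0)\le t_2+C\rho$.

**Step 6: the jump is not early.** Let $t_*=\min\{T(x_0),t_0+2\tau\}-2\rho$, and assume that $t_*>t_0$. We show that $S(x_0)\ge t_*-C\delta$. Put
$$\eta(y,t)=(V(y,t)-v_-)_++\rho,\qquad R(y,t)=\theta\min\{\sqrt{\rho\eta(y,t)},\ \rho+t_*-t\}.$$
The function $R$ is $L\theta$-Lipschitz. Consider the compact family of balls that the singular front has not yet reached:
$$\mathcal Y=\big\{(y,t):\ t_0\le t\le t_*,\ \ |y-x_0|\le2c^*(t_*-t),\ \ T\ge t+\rho\text{ on }B(y,R(y,t))\big\}.$$
It contains $(x_0,t_*)$.

We first show that these balls can be moved backwards in time. Let $(y,t)\in\mathcal Y$ with $t>t_0$, and write $R=R(y,t)$. Let $\nu$ be a unit vector and $\gamma\in[c_0/2,3c^*/2]$. For small $h>0$, the intermediate value theorem gives $s=s(h)$ with
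$$hs+R(y+hs\nu,t-h)-R=h\gamma,\qquad|s-\gamma|\le L\theta .$$
In particular $c_0/4\le s\le2c^*$. We claim that $(y+hs\nu,t-h)\in\mathcal Y$ for small $h$, provided that
$$\gamma-\frac{c_0}8|\nu-\nu'|^2<c\big(V(y+R\nu',t+\rho)\big)\qquad\text{for all unit vectors }\nu'. \tag{5.10}$$

Let $x''=y+r'\nu'$ lie in the new ball, with $r'>R$. Then $r'-hs\,\nu\cdot\nu'\le R+h(\gamma-s)$, that is,
$$r'-R\le h\Big(\gamma-\frac s2|\nu-\nu'|^2\Big).$$
Suppose that $T(x'')<t+\rho-h$. By (5.10), the radial path from $x''$ is admissible and reaches $y+R\nu'$ before time $t+\rho$. This contradicts (S3), and the claim follows. Condition (5.10) always holds for $\gamma=c_0/2$. So every point of $\mathcal Y$ with $t>t_0$ is a limit of earlier points of $\mathcal Y$.

Let $w$ be the mollification of $V-C_1\delta$. By (S4), $w\ge v_-+\delta$ on all balls of the family. For $(y,t)\in\mathcal Y$ put
$$U=Q_\ell(-\zeta/\varepsilon,w),\qquad\zeta=|x-y|-R(y,t)+\lambda(t),\qquad\lambda(t)=\delta+\int_{t_0}^t\Big(L_1\rho+\frac{2d\varepsilon}{\theta(\rho+t_*-t'')}\Big)dt''.$$
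We compare $u$ with $U$ on $\{\zeta\le\delta\}\subset B(y,R)$. At $t=t_0$, $H(t_0,K)$ gives $u<h_-(w)\le U$.

Suppose that $u\ge U$ at some $(x,y,t)$, and take $t$ minimal. By the limit property just shown, $u\le U$ on this ball at time $t$. So $u\le h_-(w)<u_+$ at a point within $2\delta$ of $x$, or at $x$ itself. By (5.7), $t\le S(x)+C\delta$. Hence $v$ and $\tilde v$ are within $C\delta$ of $V$ at $(x,t)$, where $C$ does not depend on $C_1$. It follows that $v-w\ge2L_0\delta$ there. By (b), also $u<h_+(w)$, so $\zeta<\delta$.

Lemma 4.1, applied along the backward motion with $\gamma=c_0/2$, shows that $|\zeta|<\delta$. In particular $|x-y|\ge R/2$. Now choose
$$\nu=\frac{x-y}{|x-y|},\qquad\gamma=c(w(x,t))+\frac{k\rho}{2\sqrt\eta}-L_1\rho .$$
Lemma 4.4, with $x'=y+R\nu'$, $q=|\nu-\nu'|$, $\alpha=w(x,t)$ and $\alpha'=V(x',t+\rho)$, gives (5.10). So we may move the ball backwards with this $\nu$ and $\gamma$. Along this motion, $u<U$ at $x$ at earlier times, and $\mathcal V=-\gamma-\dot\lambda$. Then (4.2) gives
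$$c(w)+\frac{2d\varepsilon}R>\gamma+\dot\lambda=c(w)+\frac{k\rho}{2\sqrt\eta}+\frac{2d\varepsilon}{\theta(\rho+t_*-t)},$$
which contradicts (5.8) and the definition of $R$.

Therefore $u<U$ for the whole family. In particular $u(x_0,t_*)<h_-(w)<u_+$, and (5.7) gives $S(x_0)\ge t_*-C\delta$.

**Step 7: conclusion.** If $T(x_0)\le t_0$, then $S(x_0)=t_0$. With Steps 5 and 6, this shows that $S(x_0)$ and $\max\{T(x_0),t_0\}$ differ by at most $C\delta$ after both are truncated at $t_0+2\tau$.

At $x_0$, the functions $\tilde v$ and $\bar v$ solve the same reduced equations from the same initial value, and they switch at these two times. So they differ by at most $C\delta$ on $[t_0,t_0+2\tau]$. Statements (a)–(c) now give (T1) and (T2) at $x_0$ on the required intervals. ∎

The theorem also decides when diffusion is negligible, so that every point follows its own relaxation oscillation.

**Corollary 5.2.** *Assume (A1)–(A3). Let $g$ be independent of $x$, with $G_-<0$ on $[v_-,\infty)$ and $G_+>0$ on $(-\infty,v_+]$, and let $\sup\chi<0$. Let*
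$$F(x)=\int_{v_-}^{v_0(x)}\frac{dv}{|G_-(v)|}$$
*be the time the reduced flow needs to reach the first fold. As $\varepsilon,D\to0$, the function $v(x,\cdot)$ converges for every $x$ to the singular relaxation orbit of the ODE if and only if $\sup|\nabla F|\le1/c^*$.*

*Proof.* Suppose that all earlier jumps occur at the folds. Then the next fold is reached at time $F_n=F+\text{const}$, and the sources form the set $\{t\ge F_n\}$. Admissible paths have speed at most $c(v_{\rm fold})$. So $T_n=F_n$ if $|\nabla F|\le1/c(v_{\rm fold})$ everywhere.

Suppose instead that this inequality fails at $x$. Start at $(x,F_n(x))$ and move in the direction of $\nabla F(x)$ with speed slightly below $c(v_{\rm fold})$. For a short time this path is admissible and arrives before $F_n$. Both folds occur in turn, so the claim follows from Theorem 5.1. ∎

For $f=u-u^3/3-v$, the explicit cubic front gives $c^*=\sqrt{3/2}$.

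## 6. Conclusion & Outlook

We have extended the basic approximation theorem for relaxation oscillations from planar ODEs to reaction-diffusion systems on large domains, with the same error exponent. The fold decides where jumps are born, and a minimal time problem decides how they spread.

The theorem describes solutions and does not construct invariant manifolds. Its constants depend on $\bar t$, so it says nothing about synchronization over times that grow as $\varepsilon\to0$. It does not cover fixed $D>0$, where the limit is nonlocal, or data with phase singularities. Canard points are excluded by (A2).

Transcritical points, as in [12], are excluded by (A1). In their jump case, Lemmas 4.2 and 4.3 suggest a similar obstacle problem with an error of order $\varepsilon^{1/2}$. We have not proved this.
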